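\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newcommand{\sect}[1]{\bigskip\begin{center}\textbf{#1}\end{center}}
\newcommand{\sub}[1]{\par\medskip\noindent\textbf{#1.}}

\title{Linear growth of moduli in the Yoccoz puzzle:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lyubich's theorem that the moduli of the principal nest of a quadratic-like map grow linearly with the number of non-central returns, at a rate depending only on the first modulus. The growth comes from the fact that a non-critical puzzle piece $Z$ is disjoint from $-Z$, and so fills at most half of the area of a critical piece around it. Only the classical estimates of Gr\"otzsch and Koebe are used.
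\end{abstract}

\sect{\S 1. Introduction}

The puzzle of Branner--Hubbard [BH] and Yoccoz (see [H]) cuts a neighborhood of the Julia set into pieces which the dynamics maps one onto another. For a non-renormalizable quadratic with both fixed points repelling, Yoccoz showed that the moduli of the annuli between consecutive critical pieces have infinite sum. Lyubich [L1], [L2] made this quantitative. He considered the \emph{principal nest} $V^0\supset V^1\supset\dots$, where $g_n:V^n\to V^{n-1}$ is the branch of the first return map to $V^{n-1}$ at the critical point $0$. Let $n_1<n_2<\dots$ be the indices for which $g_n(0)\notin V^n$. Theorem III of [L1] asserts that
\[
\Mod(V^{n_k}\setminus V^{n_k+1})\ge Bk,
\]
where $B>0$ depends only on $\Mod(V^0\setminus V^1)$. The complex a priori bounds and the local connectivity results of [L1] rest on this estimate. Our purpose is to give a short and self-contained proof of it, for all combinatorics and with the same dependence of the constant (Theorem I).

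The original proof has two steps. First, an \emph{asymmetric modulus}, devised by Lyubich and Kahn, is shown not to decrease along the nest. It is a weighted sum of moduli of extremal annuli, minimized over finite families of pieces. Second, one shows that the Gr\"otzsch inequality is strict by a definite amount often enough. This is the long part. It runs through a tree of cases, which depend on hyperbolic distances between pieces and on the pattern of Fibonacci returns and central cascades, and it tracks the width, eccentricity and pinching of boundary curves.

We keep this plan and change both steps. In the first step we use only \emph{pairs} of first landing domains, and we separate them by puzzle pieces instead of extremal annuli. Since pieces are nested or disjoint, larger families never arise.

In the second step the case analysis is replaced by a comparison of areas. Suppose that the Gr\"otzsch inequality is nearly sharp for two nested annuli $D\setminus X$ and $Z\setminus W$ of definite moduli. Then $Z$ fills nearly all of the area of $X$. But a non-critical piece fills at most half of a symmetric piece around it, and a definite deficit survives two square roots. It follows that every non-central return, except perhaps the first, produces a definite gain within two levels. We never need to know where the pieces are located, and no gain has to be carried through a long cascade.

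The paper is organized as follows. In \S 2 we fix the setting. In \S 3 we describe the principal nest and its landing domains. In \S 4 we state the theorem, prove monotonicity (Theorem II), and then prove linear growth. The Appendix contains the function theory.

Some of the ingredients are known, although we prove them here. Lemma 3.1 is Lemma 3.7 of [L1]. The count of weights in (4-4) is the one behind the asymmetric modulus. Lemma A.2 is an area version of Teichm\"uller's Modulsatz [T], and it takes the place of the Definite Gr\"otzsch Inequality of [L1].

The other approach to the growth of moduli is due to Graczyk and \'Swi\c{a}tek, for real quadratics in [GS1] and for holomorphic box mappings in [GS2]. The latter also has two steps, based on a separation index and on the conformal roughness of boundary curves (see [JM] for a recent use of this method). For interval maps the analogous statement is the decay of geometry [L3], [GSS]. Shen [Sh] gave it an elementary proof, which is purely real and does not address non-real maps.

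\sect{\S 2. Preliminaries: moduli and puzzle pieces.}

\sub{2.1. Notation} A \emph{disk} is a Jordan domain in $\mathbb C$. The annulus $\{1<|z|<R\}$ has modulus $\log R$. For disks $E\subset T$ let
\[
[T:E]=\Mod(T\setminus \cl E)\ \text{ if } \cl E\subset T,\qquad [T:E]=0\ \text{ otherwise.}
\]
The Gr\"otzsch inequality says that $[T:E]\ge[T:S]+[S:E]$ for $E\subset S\subset T$. If $h:T'\to T$ is a double branched covering whose critical value lies in $E$, then $[T':h^{-1}E]=\frac12[T:E]$. We use these two facts without further mention.

\sub{2.2. The puzzle} We work with a \emph{generalized quadratic-like map} $g:\bigcup_i V^1_i\to V^0$. Here the $V^1_i$ are finitely or countably many disjoint disks in a disk $V^0$. The central one, $V^1\equiv V^1_0$, is symmetric about $0$, and $g:V^1\to V^0$ is an even double branched covering. All other branches are conformal isomorphisms onto $V^0$. We fix a number $\mu$ such that
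\[
[V^0:V^1]\ge\mu>0 .
\]

A \emph{piece of depth} $d\ge0$ is a component of $g^{-d}V^0$. It is \emph{critical} if it contains $0$. Pieces are disks, and $g$ maps a piece of depth $d\ge1$ onto a piece of depth $d-1$. This map is conformal if the piece is non-critical, and has degree two otherwise. Since $g^{-d-1}V^0\subset g^{-d}V^0$, any two pieces are disjoint or nested, with the deeper one inside. If $g^tz$ lies in a piece $Z$, the \emph{pull-back} of $Z$ along the orbit of $z$ is the chain of pieces $Z_i\ni g^iz$, $0\le i\le t$, with $gZ_i=Z_{i+1}$ and $Z_t=Z$. We record three immediate properties.

\begin{itemize}
\item[(P1)] A non-critical piece which meets a critical piece is contained in it.
\item[(P2)] In a pull-back of $Z$, if $g^iz\notin Z$ then $Z_i\cap Z=\emptyset$.
\item[(P3)] A critical piece in $V^1$ is symmetric about $0$. A non-critical piece $Z\subset V^1$ is disjoint from $-Z$, since $g$ is even on $V^1$ and injective on $Z$.
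\end{itemize}

\sub{2.3. The Yoccoz puzzle} Let $f$ be a quadratic-like map, and let $V^0$ be the interior of the first piece of its principal nest. Uniformize the domain of $f$ by a round disk centered at the critical point. This changes no moduli and makes $f$ even. Yoccoz pieces are nested or disjoint, so they satisfy (P2). Hence the first return map $g$ to $V^0$ has the form described in \S 2.2, provided that $0$ returns to $V^0$ (otherwise there is nothing to prove). From $V^0$ on, $f$ and $g$ have the same principal nest. So it is enough to study $g$.

\sect{\S 3. Principal nest and landing domains.}

\sub{3.1. Principal nest} Let $l_n$ be the first return time of $0$ to $V^{n-1}$, and let $V^n\ni0$ be obtained by pulling $V^{n-1}$ back along this return. By (P2), the pieces $g^iV^n$ with $0<i<l_n$ are disjoint from $V^{n-1}$. Hence
\[
g_n=g^{l_n}:V^n\to V^{n-1}
\]
is a double branched covering. The symbol $g_n$ always denotes this one branch. The numbers $\mu_n=[V^{n-1}:V^n]$ are the \emph{principal moduli}. If $0$ fails to return at some step then the nest is finite, and all our statements refer to the pieces which are defined.

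An index $n\ge1$ is \emph{central} if $g_n(0)\in V^n$. In this case $g_{n+1}$ is a restriction of $g_n$.

\sub{3.2. Landing domains} Suppose that the orbit of $z$ first visits $V^n$ at time $t\ge0$, and pull $V^n$ back to a piece $W\ni z$. By (P2), $g^iW\cap V^n=\emptyset$ for $i<t$. Hence $g^t:W\to V^n$ is conformal. We call $W$ a \emph{landing domain} of level $n$, with \emph{landing time} $t$ and \emph{landing map} $g^t|W$. Let $\LL_n$ be the family of all such domains.

The members of $\LL_n$ are the components of the set of points whose orbits visit $V^n$. The only critical one is $V^n$ itself, and $g$ maps any other one onto a member of $\LL_n$ with smaller landing time. Every member of $\LL_n$ lies in a member of $\LL_{n-1}$.

Let $Q_n\in\LL_n$ be the domain containing the critical value $g_n(0)$. Thus $n$ is central if and only if $Q_n=V^n$. In all cases
\[
Q_n\subset V^{n-1},\qquad V^{n+1}=g_n^{-1}Q_n,\qquad 2\mu_{n+1}=[V^{n-1}:Q_n]. \tag{3-1}
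\]

\sub{3.3. Koebe space}

\begin{stmt}{Lemma 3.1}
Let $0\le p<n$, and let all indices strictly between $p$ and $n$ be central. If $W\in\LL_n$ has landing time $t$, then $g^t$ maps some piece containing $W$ conformally onto $V^p$.
\end{stmt}

\begin{proof}
Let $T_i\supset g^iW$ be the pull-back of $T_t=V^p$. Suppose that $T_i$ is critical for some $i<t$, and take the largest such $i$. Put $l=l_{p+1}$. Since $g^{t-i}(0)\in V^p$, we have $t-i\ge l$, and therefore $T_i\subset V^{p+1}$. By assumption $g_n$ is a restriction of $g_{p+1}$. Both maps have degree two, so $g_{p+1}^{-1}V^{n-1}=V^n$.

We claim that $g^{i+l}W\subset V^{n-1}$. This is clear if $i+l=t$. Otherwise $T_{i+l}$ is non-critical and contains the point $g_n(0)\in V^{n-1}$, so it lies in $V^{n-1}$ by (P1). Hence $g^iW\subset V^n$, which is impossible for $i<t$.
\end{proof}

The lemma always applies with $p=n-1$. Let $\hat W$ denote the piece which it provides in this case. Then
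\[
[\hat W:W]=\mu_n,\quad\text{and $\hat W$ lies in the member of $\LL_{n-1}$ containing $W$.} \tag{3-2}
\]
If $W\ne V^n$ then $\hat W$ is non-critical, and so it is disjoint from $V^n$ by (P1). Taking $W=Q_n$ in (3-2) and using (3-1), we get
\[
\mu_{n+1}\ge\tfrac12\mu_n. \tag{3-3}
\]

\sect{\S 4. Growth of moduli.}

\sub{4.1. Statement of the result}

\begin{stmt}{Theorem I}
Let $n_1<n_2<\dots$ be the non-central indices of the principal nest. Then
\[
[V^{n_k}:V^{n_k+1}]\ge Bk,
\]
where $B>0$ depends only on the lower bound $\mu$ for the first modulus $\mu_1$.
\end{stmt}

\noindent\textbf{Remark.} By \S 2.3 this gives Theorem III of [L1]. There the $k$th non-central \emph{level} is $n(k)=n_k-1$. With the numbering $A^j=V^j\setminus V^{j+1}$ of [L1, \S 3.3], our annulus is $A^{n(k)+1}$.

\sub{4.2. Separation of two pieces} Let $X$ and $Y$ be disjoint pieces, and let $X\vee Y$ be the smallest piece containing both. Let $D(X,Y)$ be the piece of the next depth which contains $X$. It is the largest piece containing $X$ and disjoint from $Y$. The pieces $D(X,Y)$ and $D(Y,X)$ are disjoint. Put
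\[
m(X,Y)=[D(X,Y):X],\qquad s(X,Y)=m(X,Y)+m(Y,X).
\]
The parameter which we follow along the nest is
\[
s_n=\inf\{s(X,Y):\ X,Y\in\LL_n,\ X\ne Y\},\qquad n\ge1.
\]

For distinct $X,Y\in\LL_n$ with $X\neq V^n$ we have
\begin{align}
m(V^n,X)&\le\mu_n &&\text{if } X\subset V^{n-1}; \tag{4-1}\\
m(X,Y)\ge m(X,V^n)&\ge\mu_n &&\text{if $X\vee Y$ is critical.} \tag{4-2}
\end{align}
Indeed, in the first case $D(V^n,X)\subset V^{n-1}$. In the second case $D(X,V^n)$ contains $\hat X$. Being non-critical, it does not contain $X\vee Y$, and so it lies in $D(X,Y)$.

\begin{stmt}{Lemma 4.1}
Any pair of distinct domains $X,Y\in\LL_n$ can be replaced by a pair in $\LL_n$ for which $X\vee Y$ is critical, without changing $m(X,Y)$ and $m(Y,X)$.
\end{stmt}

\begin{proof}
If $X\vee Y$ is non-critical, then $g$ is conformal on it, and matches the pieces inside it with the pieces inside its image. So the pair $gX,gY\in\LL_n$ has the same two moduli and smaller landing times. Repeat as long as possible.
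\end{proof}

\sub{4.3. Monotonicity} We first treat the pairs formed by $V^{n+1}$ and another landing domain in $V^n$.

\begin{stmt}{Lemma 4.2}
Let $n\ge1$, $W\in\LL_{n+1}$ and $W\subset V^n\setminus V^{n+1}$. Then $g_nW$ belongs to $\LL_{n+1}$ and lies in a domain $X\in\LL_n$ with $X\subset V^{n-1}$ and $X\ne Q_n$. Moreover,
\[
\begin{aligned}
m(V^{n+1},W)&\ge\tfrac12\, m(Q_n,X),\\
m(W,V^{n+1})&\ge[D(X,Q_n):g_nW]\ge m(X,Q_n)+\mu_{n+1}.
\end{aligned} \tag{4-3}
\]
\end{stmt}

\begin{proof}
The orbit of $W$ does not visit $V^{n+1}$ before time $l_n$, so $g_nW\in\LL_{n+1}$. The domain $X\in\LL_n$ containing it meets $V^{n-1}$, and hence lies in $V^{n-1}$. It differs from $Q_n$ because $g_n^{-1}Q_n=V^{n+1}$.

Lift the disjoint pieces $D(Q_n,X)$ and $D(X,Q_n)$ by $g_n$. The first contains the critical value. Its preimage is a piece around $V^{n+1}$ which covers it twice and is disjoint from $W$. The second lifts conformally to a piece around $W$ which is disjoint from $V^{n+1}$. This proves the first two inequalities. The last one holds since $[X:g_nW]\ge\mu_{n+1}$ by (3-2).
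\end{proof}

Adding twice the first line of (4-3) to the second, and then using (4-1), we obtain
\[
s(V^{n+1},W)\ \ge\ s(Q_n,X)+\mu_{n+1}-m(V^{n+1},W)\ \ge\ s(Q_n,X). \tag{4-4}
\]
This is where it matters that the critical point is quadratic. The next lemma disposes of all other pairs.

\begin{stmt}{Lemma 4.3}
Let $n\ge1$, and let $X,Y\in\LL_{n+1}$ be distinct. Then either $s(X,Y)\ge s_n+2\mu_{n+1}$, or there is a $W\in\LL_{n+1}$ in $V^n\setminus V^{n+1}$ such that
\[
s(X,Y)\ge s(V^{n+1},W)\quad\text{and}\quad\min\{m(X,Y),m(Y,X)\}\ge m(V^{n+1},W).
\]
\end{stmt}

\begin{proof}
By Lemma 4.1 we may assume that $X\vee Y$ is critical. Let $X',Y'\in\LL_n$ contain $X,Y$ respectively. If $X'\ne Y'$, then (3-2) gives $m(X,Y)\ge m(X',Y')+\mu_{n+1}$, and likewise for $m(Y,X)$. This is the first alternative.

If $X'=Y'$, then this domain contains $X\vee Y$, so it is $V^n$. By symmetry assume that $Y\ne V^{n+1}$, and take $W=Y$. By (4-2) and (4-1),
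\[
m(Y,X)\ge m(W,V^{n+1})\ge\mu_{n+1}\ge m(V^{n+1},W).
\]
It remains to see that $m(X,Y)\ge m(V^{n+1},W)$. If $X=V^{n+1}$ this is an identity. Otherwise $m(X,Y)\ge\mu_{n+1}$ by (4-2).
\end{proof}

\begin{stmt}{Theorem II}
For every $n\ge1$:
\begin{itemize}
\item[\rm(a)] $s_{n+1}\ge s_n\ge\mu$;
\item[\rm(b)] $s(X,Y)\ge s_n+\mu_{n+1}-m(X,Y)$ for all distinct $X,Y\in\LL_{n+1}$;
\item[\rm(c)] if $n$ is non-central then $\mu_{n+1}\ge s_n/4\ge\mu/4$.
\end{itemize}
\end{stmt}

\begin{proof}
Lemma 4.1 and (4-2) give $s_1\ge\mu_1$. The rest of (a), and also (b), follow from Lemma 4.3 and (4-4). If $n$ is non-central, then (3-1), (4-1) and (3-3) give
\[
s_n\le m(Q_n,V^n)+m(V^n,Q_n)\le2\mu_{n+1}+\mu_n\le4\mu_{n+1}.\qedhere
\]
\end{proof}

We will also need to know that, for non-central $n$, the piece around $Q_n$ can be taken non-critical at no cost.

\begin{stmt}{Lemma 4.4}
Let $n$ be non-central, $X\in\LL_n$ and $X\ne Q_n$. Put $a=\min\{m(Q_n,X),\,m(Q_n,V^n)\}$. Then $a+m(X,Q_n)\ge s_n$.
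\end{stmt}

\begin{proof}
If $a=m(Q_n,X)$, the left-hand side is $s(Q_n,X)$. Otherwise $D(Q_n,X)$ is strictly larger than $D(Q_n,V^n)$, so it contains $V^n$. Then $X\ne V^n$ and $X\vee Q_n$ is critical. By (4-2) and (4-1), $m(X,Q_n)\ge\mu_n\ge m(V^n,Q_n)$. So the left-hand side is at least $s(Q_n,V^n)$.
\end{proof}

\sub{4.4. Distortion of area} In the rest of this section $C$ denotes various constants depending only on $\mu$. The \emph{relative area} of a Borel subset $E$ of a disk $T$ is
\[
|E|_T=\frac{\area E}{(\diam T)^2}\le1 .
\]

\begin{stmt}{Lemma 4.5}
For $n\ge1$, every landing map $X\to V^n$ changes relative areas by a factor between $C^{-1}$ and $C$. For $n\ge2$ and $E\subset V^n$,
\[
C^{-1}|E|_{V^n}^2\le|g_nE|_{V^{n-1}}\le C\,|E|_{V^n}.
\]
\end{stmt}

\begin{proof}
Let $p<n$ be the largest index which is non-central or zero. By Theorem II(c), $[V^p:V^n]\ge\mu_{p+1}\ge\mu/4$. By Lemma 3.1 the inverse of the landing map extends univalently to $V^p$, with values in $V^0$. The Koebe Distortion Theorem (see the Appendix) gives the first statement.

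On $V^1$ write $g=h\circ\Phi$, where $\Phi(z)=z^2$ and $h:\Phi V^1\to V^0$ is conformal. Then $g_n=(\phi\circ h)\circ\Phi$, where $\phi$ is the landing map of $gV^n\in\LL_{n-1}$. The inverse of $\phi\circ h$ extends univalently to the same disk as that of $\phi$. So $\phi\circ h$ also changes relative areas by a bounded factor, and it remains to consider $\Phi$.

Let $R=\sup_{V^n}|z|$. Then $\diam V^n=2R$ and $R^2\le\diam\Phi V^n\le2R^2$. The map $\Phi$ is at most two-to-one and has Jacobian $4|z|^2$. Among sets of a given area, a round disk centered at $0$ minimizes the integral of $|z|^2$. Hence
\[
\frac{(\area E)^2}{\pi}\le2\int_E|z|^2\,dx\,dy\le\area\Phi E\le4R^2\area E.\qedhere
\]
\end{proof}

\sub{4.5. The definite gain} Let $n\ge3$. Call a piece $Y\subset V^n$ \emph{one-sided} if at least one of the three pieces
\[
Y\subset V^n,\qquad g_nY\subset V^{n-1},\qquad g_{n-1}g_nY\subset V^{n-2}
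\]
is non-critical. The following lemma is the key to the proof. Without the term $\delta$ it would be just the Gr\"otzsch inequality.

\begin{stmt}{Lemma 4.6}
There is a $\delta=\delta(\mu)\in(0,\mu/16]$ with the following property. Let $n\ge3$ and $\mu_{n+1}\ge\mu/8$. Let $W\subset X\subset D$ be pieces with $W\in\LL_{n+1}$, $X\in\LL_n$ and $[D:X]\ge\mu/8$. Then for every one-sided piece $Y$ with $V^{n+1}\subset Y\subset V^n$,
\[
[D:W]\ge[D:X]+[Y:V^{n+1}]+\delta .
\]
\end{stmt}

\begin{proof}
By (3-2), $[D:W]\ge[D:X]+\mu/8$. So we may assume that $[Y:V^{n+1}]\ge\mu/16$.

Let $\phi:X\to V^n$ be the landing map. If $\phi W=V^{n+1}$, put $Z=\phi^{-1}Y$. Otherwise put $Z=\hat W$. In the latter case the landing time of $W$ exceeds that of $X$, so the piece $\phi Z$ is non-critical. In both cases
\[
W\subset Z\subset X,\qquad[Z:W]\ge[Y:V^{n+1}]\ge\mu/16,\qquad\text{$\phi Z$ is one-sided.}
\]
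It is enough to bound from below the defect
\[
\varepsilon=[D:W]-[D:X]-[Z:W],
\]
and we may assume that $\varepsilon\le1$. Then Lemma A.2 gives
\[
|Z|_X\ge C^{-1},\qquad|X\setminus Z|_X\le C\varepsilon. \tag{4-5}
\]

Choose $F$ among the maps $\phi$, $g_n\circ\phi$, $g_{n-1}\circ g_n\circ\phi$ so that the piece $FZ$ is non-critical. The image $V=FX$ is one of $V^n$, $V^{n-1}$, $V^{n-2}$, so it is a critical piece in $V^1$. By Lemma 4.5,
\[
C^{-1}|E|_X^4\le|FE|_V\le C\,|E|_X\qquad\text{for } E\subset X.
\]
By (P3), $-FZ\subset V\setminus FZ\subset F(X\setminus Z)$. Therefore
\[
C^{-1}|Z|_X^4\le|FZ|_V=|{-FZ}|_V\le|F(X\setminus Z)|_V\le C\,|X\setminus Z|_X .
\]
Together with (4-5) this gives $\varepsilon\ge C^{-1}$.
\end{proof}

\sub{4.6. Linear growth}

\begin{stmt}{Proposition 4.7}
If $n\ge3$ and $n-1$ is non-central, then $s_{n+1}\ge s_{n-1}+\delta$.
\end{stmt}

\begin{proof}
By Theorem II(c) and (3-3), $\mu_n\ge\mu/4$ and $\mu_{n+1}\ge\mu/8$. In particular $s_n+2\mu_{n+1}\ge s_{n-1}+\delta$. So by Lemma 4.3 it is enough to show that
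\[
s(V^{n+1},W)\ge s_{n-1}+\delta
\]
for every $W\in\LL_{n+1}$ in $V^n\setminus V^{n+1}$. Let $X\supset g_nW$ be the domain from Lemma 4.2.

If $m(X,Q_n)<\mu/8$, then (4-4) and Theorem II(b) give
\[
s(V^{n+1},W)\ge s(X,Q_n)\ge s_{n-1}+\mu_n-\mu/8\ge s_{n-1}+\delta .
\]
So let $m(X,Q_n)\ge\mu/8$. Apply Lemma 4.6 to the pieces $g_nW\subset X\subset D(X,Q_n)$, and insert the result in (4-3). For every one-sided $Y$ with $V^{n+1}\subset Y\subset V^n$ we obtain
\[
s(V^{n+1},W)\ge\tfrac12\,m(Q_n,X)+m(X,Q_n)+[Y:V^{n+1}]+\delta. \tag{4-6}
\]
It remains to choose $Y$.

\smallskip
\emph{Case (i): $n$ is non-central.} Take $Y=g_n^{-1}D(Q_n,V^n)$. It is one-sided, and $[Y:V^{n+1}]=\frac12m(Q_n,V^n)$. With $a$ as in Lemma 4.4, the right-hand side of (4-6) is at least
\[
\frac a2+m(X,Q_n)+\frac a2+\delta\ \ge\ s_n+\delta\ \ge\ s_{n-1}+\delta .
\]

\emph{Case (ii): $n$ is central.} Now $Q_n=V^n$ and $X\subset V^{n-1}\setminus V^n$. Lemma 4.2, applied to $X$ one level up, gives a domain $X'\in\LL_{n-1}$, $X'\ne Q_{n-1}$, with
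\[
m(Q_n,X)\ge\tfrac12\,m(Q_{n-1},X'),\qquad m(X,Q_n)\ge m(X',Q_{n-1})+\mu_n .
\]
Put $a=\min\{m(Q_{n-1},X'),\,m(Q_{n-1},V^{n-1})\}$ and
\[
Y'=g_{n-1}^{-1}D(Q_{n-1},V^{n-1}),\qquad Y=g_n^{-1}Y'.
\]
Then $\mu_n\ge[Y':V^n]\ge a/2$. Since $g_n(0)\in V^n\subset Y'$, the set $Y$ is a piece with $[Y:V^{n+1}]\ge a/4$, and it is one-sided by construction. By Lemma 4.4 for the index $n-1$, the right-hand side of (4-6) is at least
\[
\frac a4+\Big(m(X',Q_{n-1})+\frac a2\Big)+\frac a4+\delta\ \ge\ s_{n-1}+\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem I]
For $k\ge2$ we have $n_k\ge2$ and $n_{k+2}\ge n_k+2$. Proposition 4.7 with $n=n_k+1$ and Theorem II(a) give $s_{n_{k+2}}\ge s_{n_k}+\delta$. Since every $s_n$ is at least $\mu\ge\delta$, it follows that
\[
s_{n_k}\ge\delta\max\{1,\lfloor k/2\rfloor\}\ge\delta k/3\qquad\text{for all }k\ge1 .
\]
By Theorem II(c), $\mu_{n_k+1}\ge\delta k/12$. So we can take $B=\delta/12$.
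\end{proof}

\sect{Appendix: Moduli and area.}

\sub{A.1. Classical estimates} We use the following textbook facts (see [A], [LV], [P]).

\smallskip\noindent\emph{Koebe's estimates.} Let $\psi$ be univalent in the unit disk. Then its image contains the round disk of radius $|\psi'(0)|/4$ about $\psi(0)$, and $|\psi(z)-\psi(0)|\le|\psi'(0)|\,|z|/(1-|z|)^2$.

\smallskip\noindent\emph{Koebe Distortion Theorem.} If $[T:E]\ge c>0$ and $\psi:T\to\mathbb C$ is univalent, then any two of the ratios $|\psi(z)-\psi(w)|/|z-w|$, with $z\ne w$ in $E$, differ by a factor bounded in terms of $c$.

\smallskip\noindent\emph{Gr\"otzsch's extremal estimate.} If an annulus of modulus $M\ge c>0$ in the unit disk separates $0$ and $z$ from the unit circle, then $|z|\le4e^{-M}$ and $|z|\le r(c)<1$.

\smallskip\noindent\emph{Length--area inequality.} An annulus of modulus $M$ which separates $0$ from $\infty$ has area at least $2\pi M$ in the metric $|d\zeta|/|\zeta|$. Equality holds for round annuli centered at $0$.

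\smallskip
Below $C$ denotes various constants depending only on $c$.

\begin{stmt}{Lemma A.1}
Let $[T:E]\ge c>0$, $x\in\cl E$ and $d=\dist(x,\partial T)$. Then
\[
\log\frac d{\diam E}\le[T:E]\le\log\frac d{\diam E}+C .
\]
\end{stmt}

\begin{proof}
The round annulus $\{\diam E<|z-x|<d\}$ gives the lower bound. For the upper bound, let $\psi$ be a Riemann map of the unit disk onto $T$ with $\psi(0)=x$, and let $r$ be the maximum of $|\psi^{-1}|$ on $\cl E$. Then $|\psi'(0)|\le4d$, $r\le4e^{-[T:E]}$ and $r\le r(c)$. Hence
\[
\diam E\le\frac{8dr}{(1-r)^2}\le C\,d\,e^{-[T:E]}.\qedhere
\]
\end{proof}

\sub{A.2. The defect in the Gr\"otzsch inequality}

\begin{stmt}{Lemma A.2}
Let $W\subset Z\subset X\subset D$ be disks with $[D:X]\ge c$ and $[Z:W]\ge c$, where $c>0$. Put $\varepsilon=[D:W]-[D:X]-[Z:W]$. Then
\[
\area Z\ge C^{-1}e^{-2\varepsilon}(\diam X)^2,\qquad\area(X\setminus Z)\le C\varepsilon\,(\diam X)^2 .
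\]
\end{stmt}

\begin{proof}
Normalize so that $\diam X=1$, and take $x\in W$. Use Lemma A.1 to bound $[D:W]$ from below, and $[D:X]$ and $[Z:W]$ from above. The terms containing $\dist(x,\partial D)$ and $\diam W$ cancel, leaving
\[
\varepsilon\ge-\log\dist(x,\partial Z)-C.
\]
This gives the first estimate.

Let $\psi:\{1<|\zeta|<R\}\to D\setminus\cl W$ be conformal, with the unit circle corresponding to $\partial W$. The set $G=\psi^{-1}(X\setminus Z)$ and the two annuli $\psi^{-1}(Z\setminus\cl W)$, $\psi^{-1}(D\setminus\cl X)$ are pairwise disjoint. By the length--area inequality, the area of $G$ in the metric $|d\zeta|/|\zeta|$ is at most $2\pi\varepsilon$. So the second estimate will follow once we show that
\[
|\zeta\psi'(\zeta)|\le C\qquad\text{for }\zeta\in G. \tag{A-1}
\]

The first of the two annuli has modulus at least $c$ and separates the unit disk from $\zeta$. Apply Lemma A.1 with $E$ the unit disk, $T$ the disk bounded by $\psi^{-1}(\partial Z)$, and $x=\zeta/|\zeta|$. It gives $|\zeta|\ge1+C^{-1}$. After the inversion $\zeta\mapsto R/\zeta$, the second annulus gives $R/|\zeta|\ge1+C^{-1}$ in the same way.

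Hence $\psi$ is univalent on the round disk of radius $\eta|\zeta|$ about $\zeta$, for some $\eta=\eta(c)>0$. The image of this disk contains the round disk of radius $\eta|\zeta\psi'(\zeta)|/4$ about the point $\psi(\zeta)\in X$, and it misses $W\subset X$. So this radius is at most $\diam X=1$, which proves (A-1).
\end{proof}

\sect{References.}

\begin{list}{}{\setlength{\leftmargin}{3.4em}\setlength{\labelwidth}{2.9em}\setlength{\itemsep}{1pt}}
\item[{[A]}] L. Ahlfors. Conformal invariants: topics in geometric function theory. McGraw-Hill, 1973.

\item[{[BH]}] B. Branner \& J. H. Hubbard. The iteration of cubic polynomials, Part II. Acta Math., v. 169 (1992), 229--325.

\item[{[GS1]}] J. Graczyk \& G. \'Swi\c{a}tek. Induced expansion for quadratic polynomials. Ann. Sci. \'Ec. Norm. Sup., v. 29 (1996), 399--482.

\item[{[GS2]}] J. Graczyk \& G. \'Swi\c{a}tek. Holomorphic box mappings. Ast\'erisque, v. 261 (2000).

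\item[{[GSS]}] J. Graczyk, D. Sands \& G. \'Swi\c{a}tek. Decay of geometry for unimodal maps: negative Schwarzian case. Annals of Math., v. 161 (2005), 613--677.

\item[{[H]}] J. H. Hubbard. Local connectivity of Julia sets and bifurcation loci: three theorems of J.-C. Yoccoz. In: ``Topological Methods in Modern Mathematics'', Publish or Perish, 1993.

\item[{[JM]}] H. Ji \& W. Ma. Decay of geometry for a class of cubic polynomials. arXiv:2304.10689.

\item[{[L1]}] M. Lyubich. Dynamics of quadratic polynomials, I. Combinatorics and geometry of the Yoccoz puzzle. arXiv:math/9503215.

\item[{[L2]}] M. Lyubich. Dynamics of quadratic polynomials, I--II. Acta Math., v. 178 (1997), 185--297.

\item[{[L3]}] M. Lyubich. Combinatorics, geometry and attractors of quasi-quadratic maps. Annals of Math., v. 140 (1994), 347--404.

\item[{[LV]}] O. Lehto \& K. I. Virtanen. Quasiconformal mappings in the plane. Springer-Verlag, 1973.

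\item[{[P]}] Ch. Pommerenke. Boundary behaviour of conformal maps. Springer-Verlag, 1992.

\item[{[Sh]}] W. Shen. Decay of geometry for unimodal maps: an elementary proof. Annals of Math., v. 163 (2006), 383--404.

\item[{[T]}] O. Teichm\"uller. Untersuchungen \"uber konforme und quasikonforme Abbildung. Deutsche Math., v. 3 (1938), 621--678.
\end{list}

\end{document}
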